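# Response of all orders for globally coupled expanding maps: discontinuous interactions and the large-population limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sélley and Tanzi proved that the equilibrium density of weakly, globally coupled expanding circle maps is a $C^1$ function of the coupling strength when the map and the interaction are $C^5$. We prove response of every order for a class of interactions that may be discontinuous. The class contains the sawtooth coupling, for which only Lipschitz dependence was known. Their differentiability statement needs only a $C^3$ map, and it fails for $C^{2,1}$ maps. For smooth interactions we also prove that the response of the $N$-particle system converges to the mean-field response, at every order and at the optimal rate $1/N$.

## 1. Setting and previous results

Let $\mathbb T=\mathbb R/\mathbb Z$. Write $\|\cdot\|_j$ for the norm of $C^j=C^j(\mathbb T)$, and $C^j_0$ for the subspace of functions with integral zero. Let $f$ be a circle map with $\omega=\min|f'|>1$, and let $h:\mathbb T^2\to\mathbb R$ be bounded and measurable. The transfer operator of a map $F$ is $P_F$. We write $P=P_f$, and $\rho_0$ is the invariant density of $f$. Put
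$$Au(x)=\int h(x,y)u(y)\,dy,\qquad Q_wu=\frac{u}{1+w'}\circ(\mathrm{id}+w)^{-1}.$$
To a coupling strength $t$ and a probability density $\psi$ we associate
$$w=tA\psi,\qquad \Phi=\mathrm{id}+w,\qquad F=f\circ\Phi,\qquad \mathcal L_t\psi=P_F\psi=PQ_w\psi .$$
The self-consistent transfer operator $\mathcal L_t$ describes the limit $N\to\infty$ of the map of $\mathbb T^N$ given by
$$\mathbf F_t(x)_i=f\Big(x_i+\frac tN\sum_{j=1}^Nh(x_i,x_j)\Big).$$

**Smooth kernels.** Sélley and Tanzi [ST, Theorem 1.2] assume $f,h\in C^5$ and a smallness condition on the distortion of $f$. For small $t$ they show that the fixed density $\rho_t$ of $\mathcal L_t$ is $C^3$, that $t\mapsto\rho_t\in C^1$ is continuously differentiable, and that a linear response formula holds.

Galatolo [Ga] gave a general framework for response at zero coupling. Bahsoun and Liverani [BL] developed an implicit function theory beyond weak coupling, and [CGT] studies the differential of $\mathcal L_t$. For an additive variant on graphons with $C^6$ data, Maquera [Ma] removed the distortion condition and obtained $C^{1,1}$ dependence and a second-order expansion at $t=0$. Higher orders are left open there. General tools for higher-order response with loss of derivatives are in [GL, Se].

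**Discontinuous kernels.** The basic example is the *sawtooth kernel* of [Fe]:
$$h(x,y)=g(y-x),\qquad g(z)=z\ \text{ for } |z|<\tfrac12 .$$
Bálint, Keller, Sélley and Tóth [BKST] proved that $t\mapsto\rho_t$ is Lipschitz in $BV$ for small $t\ge0$, when $f\in C^{2,1}$ and $|\deg f|<\omega^2$. Both [ST] and [Ma] describe the discontinuity as an obstruction to higher regularity, and [ST] poses the case of non-smooth $h$ as an open question.

**Finite $N$.** Ekstroem, Tanzi and Tenaglia [ETT] prove propagation of chaos in total variation, uniformly in time, at rate $\log N/N$. They allow heterogeneous $C^3$ maps with additive coupling, and require expansion that is strong relative to distortion. They also show that the rate $1/N$ fails for some $N$-dependent maps bounded in $C^3$. See [Ch] for finite times and [TT] for noisy maps. These estimates do not concern derivatives in $t$. For lattices with short-range interaction, response in the thermodynamic limit is treated in [JL].

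## 2. Results

### Response for rough kernels

Let $2\le r\le\infty$. The indices $j,k$ are always finite.

**Definition.** The kernel $h$ is *$r$-admissible* if $A:C^j\to C^{j+1}$ is bounded for $0\le j\le r$, and there are linear operators $B_j$ and a positive linear operator $J$ on $C^0$ such that, for $1\le j\le r$,
$$|B_jv|\le J|v|,\qquad \|(Au)^{(j+1)}-B_ju^{(j)}\|_0\le C_j\|u\|_{j-1}.$$

The following kernels, and finite sums of them, are $r$-admissible.

* Every $h\in C^{r+1}$, with $J=B_j=0$.
* Every $h(x,y)=b(x,y)\,g(y-\gamma(x))$, where $g$ has bounded variation and $b$ and $\gamma:\mathbb T\to\mathbb T$ are $C^{r+1}$. If $r=\infty$ we require $|\gamma'|\le1$. Substituting $y=\gamma(x)+z$ and integrating by parts gives $(Au)'(x)=\int u(\gamma(x)+z)\,\nu_x(dz)$, where
$$\nu_x(dz)=\partial_1b(x,\gamma(x)+z)\,g(z)\,dz-\gamma'(x)\,b(x,\gamma(x)+z)\,dg(z).$$
Take $B_jv=(\gamma')^j\int v(\gamma+z)\,\nu_x(dz)$ and $Jv=C\int v(\gamma+z)\,(dz+|dg|(z))$.
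* The sawtooth kernel, for which $(Au)'=u(\cdot+\frac12)-\int u$. Here we take $Jv=B_jv=v(\cdot+\frac12)$.

The linearisation of $\mathcal L_t$ at $\psi$ is
$$D_{t,\psi}u=PQ_wu-tP\big(Q_w(\psi Au)\big)'=P_F\big[u-t(\psi\,Au/\Phi')'\big].$$
Call $(t_*,\rho_*)$ a *regular equilibrium* if $\rho_*\in C^r$ is a positive probability density, $\Phi'>0$, $\mathcal L_{t_*}\rho_*=\rho_*$, and
$$\kappa_*:=\max_{\mathbb T}\frac1{|F'|}\Big(1+\frac{|t_*|\,J\rho_*}{\Phi'}\Big)<1 .$$
For a smooth kernel, the last condition says only that $F$ is expanding.

**Theorem A.** *Let $f\in C^{r+1}$ and let $h$ be $r$-admissible. Let $(t_*,\rho_*)$ be a regular equilibrium such that $1$ is not an eigenvalue of $D_*=D_{t_*,\rho_*}$ on $C^1_0$. Then there are $\delta>0$ and an interval $I=[t_*-\varepsilon,t_*+\varepsilon]$, $\varepsilon>0$, with the following properties.*

1. *For $t\in I$, $\mathcal L_t$ fixes exactly one $C^2$ probability density $\rho_t$ with $\|\rho_t-\rho_*\|_0\le\delta$.*
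2. *The map $t\mapsto\rho_t$ belongs to $C^k(I,C^{r-k})$ for every $0\le k<r$. If $r=\infty$, then $\rho_t(x)$ is $C^\infty$ on $I\times\mathbb T$.*
3. *The operator $1-D_{t,\rho_t}$ is invertible on $C^1_0$. Put $\rho^{[k]}=\partial_t^k\rho_t/k!$, $\,w^{[i]}=A\rho^{[i-1]}+tA\rho^{[i]}$ and $Q=Q_{tA\rho_t}$. For $1\le k<r$,*
$$(1-D_{t,\rho_t})\rho^{[k]}=-P\partial_xQ\big(\rho_tA\rho^{[k-1]}\big)+\sum\frac{(-1)^m}{m!}P\partial_x^mQ\big(\rho^{[i_0]}w^{[i_1]}\cdots w^{[i_m]}\big).\tag{1}$$
*The sum is over $m\ge1$, $i_0\ge0$ and $1\le i_1,\dots,i_m<k$ with $i_0+\dots+i_m=k$.*

For $k=1$ the sum is empty, and (1) is the formula of [ST].

**Corollary 1.** *For every expanding $f\in C^{r+1}$ and every $r$-admissible $h$, Theorem A applies at $(0,\rho_0)$. If $h\in C^{r+1}$ and $|t|$ is small, $\rho_t$ is the only fixed probability density in $L^1$.*

Thus the differentiability statement and the formula of [ST] hold for every $C^3$ expanding map, with no distortion condition, and $h$ may have jumps. Under their $C^5$ hypothesis we get $\rho_t\in C^4$ and three derivatives in $t$.

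**Corollary 2.** *Let $h$ be the sawtooth kernel and let $f\in C^\infty$ be expanding.*

1. *Near $t=0$, $\rho_t(x)$ is $C^\infty$ in $(t,x)$. It is real-analytic if $f$ is. For small $t\ge0$ it is the only positive $C^2$ fixed density.*
2. *For every $0\le t<1-1/\omega$ there is a positive $C^\infty$ fixed density, and every such density is a regular equilibrium. It therefore lies on a $C^\infty$ branch whenever $1$ is not an eigenvalue of its linearisation on $C^1_0$.*

### Response of the finite system

Let $p_{N,n}$ be the density of $(\mathbf F_t^n)_*\psi^{\otimes N}$, and let $\rho_{N,t}$ be the invariant density of $\mathbf F_t$. A superscript $(d)$ on these densities denotes the marginal on $d$ coordinates.

**Theorem B.** *Let $f,h\in C^\infty$ with $f$ expanding, let $k\ge1$, and let $\psi$ be a positive $C^\infty$ probability density. There are $\varepsilon>0$ and constants $C_d$ such that, for all $N\ge d\ge1$,*
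$$\sup_{n\ge0}\big\|p^{(d)}_{N,n}-(\mathcal L_t^n\psi)^{\otimes d}\big\|_{C^k([-\varepsilon,\varepsilon]\times\mathbb T^d)}\le\frac{C_d}N,\tag{2}$$
$$\big\|\rho^{(d)}_{N,t}-\rho_t^{\otimes d}\big\|_{C^k([-\varepsilon,\varepsilon]\times\mathbb T^d)}\le\frac{C_d}N .\tag{3}$$
*The norms include derivatives in $t$. The rate $1/N$ cannot be improved in general.*

So (1) gives the response of the particle system up to $O(1/N)$, on an interval of couplings independent of $N$. In Theorem B, $\varepsilon$ may depend on $k$ and $\psi$, and no claim is made for discontinuous kernels.

## 3. Preliminaries

We use three classical facts. See [Ba] for the first two and [He] for the third.

* **(F1)** An expanding circle map of class $C^{r+1}$, $r\ge1$, has a unique invariant probability density, which is positive and $C^r$. Its transfer operator has spectral radius less than $1$ on $C_0^j$ for $1\le j\le r$.
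* **(F2)** A $C^\infty$ expanding map of $\mathbb T^N$ has a unique invariant probability density. The iterates of any smooth probability density converge to it uniformly.
* **(F3)** If an operator on $C^1_0$ satisfies $\|D^nu\|_1\le C\kappa^n\|u\|_1+C_n\|u\|_0$ for all $n$, its essential spectral radius is at most $\kappa$.

We also use the elementary identities
$$(P_Fv)'=P_F[(v/F')'],\qquad \frac d{d\theta}Q_{w+\theta v}u=-\big(Q_{w+\theta v}(uv)\big)'.\tag{4}$$

For a positive continuous $\rho_*$, put $[u]_j=\|u^{(j)}/\rho_*\|_0$. On $C^j_0$ this is equivalent to $\|u\|_j$. The next lemma is a sequential form of the Keller–Liverani argument [KL].

**Lemma 1.** *Let $S_*$ have spectral radius less than $1$ on $C^1_0$, and fix $\kappa<1$ and $C_0$. There are $\sigma>0$, $C$ and $\vartheta<1$ such that any operators $S_n$ on $C_0^1$ with*
$$[S_nu]_1\le\kappa[u]_1+C_0\|u\|_0,\quad \|S_nu\|_0\le C_0\|u\|_0,\quad\|(S_n-S_*)u\|_0\le\sigma\|u\|_1$$
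*satisfy $\|S_n\cdots S_1\|_{C^1_0}\le C\vartheta^n$. If also $[S_nu]_i\le\kappa[u]_i+C_i\|u\|_{i-1}$ for $2\le i\le j$, the products decay uniformly and exponentially on $C_0^j$.*

*Proof.* Let $\|u\|_1=1$ and $u_i=S_i\cdots S_1u$. Choose $\vartheta_0\in(\kappa,1)$ with $\|S_*^i\|\le C\vartheta_0^i$. The identity
$$u_i-S_*^iu=\sum_{l=1}^iS_i\cdots S_{l+1}(S_l-S_*)S_*^{l-1}u$$
gives $\|u_i\|_0\le C\vartheta_0^i+C'_i\sigma$. Iterating the first hypothesis gives $\|u_n\|_1\le Cn\vartheta_0^n+C''_n\sigma$. Choose $n$, then $\sigma$, so that this is at most $1/2$, and split long products into blocks of length $n$. The last claim follows by induction on $i$ from
$$[u_n]_i\le\kappa^n[u]_i+C_i\sum_{l<n}\kappa^{n-1-l}\|u_l\|_{i-1}.\qquad\square$$

The following is the fibre contraction principle of [HP].

**Lemma 2.** *Let $v_{n+1}=S_nv_n+g_n$ in a Banach space. Suppose that $g_n$ converges, that $S_n$ converges strongly, and that products of $l$ consecutive $S_n$ have norm at most $C\vartheta^l$ with $\vartheta<1$. Then $v_n$ converges.*

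*Proof.* Apply dominated convergence to $v_n=S_{n-1}\cdots S_0v_0+\sum_{l<n}S_{n-1}\cdots S_{n-l}\,g_{n-l-1}$. $\square$

## 4. Proof of Theorem A

When $h$ has jumps, $\Phi'$ is no smoother than $\psi$, so the feedback is not a smoothing perturbation. We instead include it in the principal part of the operator. As in [ST], we then iterate whole curves of densities.

### Step 1. The principal part

Fix $\kappa\in(\kappa_*,1)$ and let
$$U=\Big\{(t,\psi)\in\mathbb R\times C^0:\ |t-t_*|\le\delta_0,\ \|\psi-\rho_*\|_0\le\delta_0,\ \textstyle\int\psi=1\Big\}.$$
Since $A:C^0\to C^1$ is bounded, for small $\delta_0$ the functions $\psi$, $\Phi'$ and $|F'|-1$ have a positive lower bound on $U$. The map $(t,\psi,v)\mapsto P_Fv$ is continuous from $U\times C^0$ to $C^0$. After decreasing $\delta_0$,
$$P_F\Big[\frac1{|F'|}\Big(\rho_*+\frac{|t|\,\psi\,J\rho_*}{\Phi'}\Big)\Big]\le\kappa\rho_*\quad\text{on }U,$$
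because at $(t_*,\rho_*)$ the left side is at most $\kappa_*\rho_*$. Hence the operators
$$M^j_{t,\psi}v=P_F\Big[(F')^{-j}\Big(v-\frac{t\psi\,B_jv}{\Phi'}\Big)\Big]$$
satisfy, for all $1\le j\le r$,
$$\|M^j_{t,\psi}v/\rho_*\|_0\le\kappa\|v/\rho_*\|_0.\tag{5}$$

Apply the first identity in (4) $j$ times. Inside $P_F$, the only terms containing $\psi^{(j)}$ or $\Phi^{(j+1)}$ are $(F')^{-j}(\psi^{(j)}-\psi\Phi^{(j+1)}/\Phi')$. Therefore
$$(\mathcal L_t\psi)^{(j)}=M^j_{t,\psi}\psi^{(j)}+R_j(t,\psi).\tag{6}$$
Here $R_j$ is $P_F$ applied to a polynomial in $t$, $1/F'$, $1/\Phi'$, $(A\psi)^{(j+1)}-B_j\psi^{(j)}$, and the functions
$$f^{(i)}\circ\Phi\ \ (1\le i\le j+1),\qquad \Phi^{(i)}\ \ (1\le i\le j),\qquad \psi^{(i)}\ \ (0\le i<j).$$
By admissibility, $R_j$ extends to a continuous map $U\cap(\mathbb R\times C^{j-1})\to C^0$ that is bounded on bounded sets.

Now write
$$D_{t,\psi}u=P_F\big[u-t\psi(Au)'/\Phi'-t(\psi/\Phi')'Au\big].$$
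The same computation shows that $(D_{t,\psi}u)^{(j)}$ has principal part $M^j_{t,\psi}u^{(j)}$. So for $1\le j<r$ and $\psi$ bounded in $C^{j+1}$,
$$\begin{gathered}[D_{t,\psi}u]_j\le\kappa[u]_j+C\|u\|_{j-1},\qquad\|D_{t,\psi}u\|_0\le C\|u\|_0,\\ \|(D_{t,\psi}-D_*)u\|_0\le C\big(|t-t_*|+\|\psi-\rho_*\|_1\big)\|u\|_1 .\end{gathered}\tag{7}$$
The last bound uses two facts. The map $(t,\psi)\mapsto\psi/\Phi'\in C^1$ is Lipschitz on $C^1$-bounded subsets of $U$. Also $\|(Q_w-Q_{w_*})v\|_0\le C\|w-w_*\|_1\|v\|_1$, where $w_*=t_*A\rho_*$.

### Step 2. Removing unstable directions

We apply Newton's method on a finite-dimensional subspace, as in the recursive projection method [SK]. By (7) and (F3), $D_*$ has essential spectral radius at most $\kappa$ on $C_0^1$. Thus $1-D_*$ is invertible, and the spectral projection $\Pi$ for $\{|z|\ge1\}$ has finite rank. With $K_0=(1-D_*)^{-1}D_*\Pi$, the operator
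$$D_*+K_0(D_*-1)=D_*(1-\Pi)$$
has spectral radius less than $1$.

We have $\Pi=(D_*|_{\operatorname{ran}\Pi})^{-n}\Pi D_*^n$, and the first factor grows at most polynomially. By (7), for each $\eta>0$ there is $C_\eta$ with
$$\|\Pi u\|_1\le\eta\|u\|_1+C_\eta\|u\|_0.$$
Let $G_\sigma$ be convolution with a smooth approximate identity of width $\sigma$. Since $\|(1-G_\sigma)u\|_0\le\sigma\|u\|_1$, we get $K_0G_\sigma\to K_0$ in operator norm on $C^1_0$. Also $G_\sigma K_0\to K_0$, because $K_0$ has finite rank.

Fix $\sigma$ so small that, with $K=G_\sigma K_0G_\sigma$, the operator $S_*=D_*+K(D_*-1)$ has spectral radius less than $1$. The operator $K$ maps $C^0_0$ boundedly into every $C^j_0$. Since $1-S_*=(1+K)(1-D_*)$, the operator $1+K$ is invertible on $C^1_0$. Define
$$\mathcal T_t\psi=\mathcal L_t\psi+K(\mathcal L_t\psi-\psi),\qquad S_{t,\psi}=D_{t,\psi}+K(D_{t,\psi}-1).$$
Then $\mathcal T_t$ and $\mathcal L_t$ have the same $C^1$ fixed points. Because $K$ is smoothing, (6) holds for $\mathcal T_t$ with a new $R_j$ of the same kind, and (7) holds for $S_{t,\psi}$. If $D_*$ already has spectral radius less than $1$, then $K=0$.

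### Step 3. Existence and uniqueness

Choose $L_1,L_2,\dots$ successively so that $\|R_j/\rho_*\|_0\le(1-\kappa)L_j$ whenever $(t,\psi)\in U$ and $[\psi]_i\le L_i$ for $1\le i<j$. By (5) and (6), within $U$ the bounds $[\psi]_i\le L_i$ for $1\le i\le j$ are preserved by $\mathcal T_t$. They also hold for every $C^j$ fixed point in $U$, including $\rho_*$. For $\delta\le\delta_0$ consider the convex set
$$\mathcal B=\Big\{\psi\in C^2:\ \textstyle\int\psi=1,\ \|\psi-\rho_*\|_0\le\delta,\ [\psi]_1\le L_1,\ [\psi]_2\le L_2\Big\}.$$
By interpolation, $\|\psi-\rho_*\|_1\le C\sqrt\delta$ on $\mathcal B$. Fix $\delta$ so small that Lemma 1 applies to all $S_{t,\psi}$ with $|t-t_*|\le\delta$ and $\psi\in\mathcal B$. It then also applies to their averages. By (4), for $\phi,\psi\in\mathcal B$,
$$\mathcal T_t\psi-\mathcal T_t\phi=\Big(\int_0^1S_{t,\phi+\theta(\psi-\phi)}\,d\theta\Big)(\psi-\phi).$$
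Two fixed points in $\mathcal B$ therefore coincide, which proves uniqueness.

Put $\psi_n(t)=\mathcal T_t^n\rho_*$. As long as $\psi_0,\dots,\psi_n\in\mathcal B$,
$$\|\psi_{n+1}-\psi_n\|_1\le C\vartheta^n\|\mathcal T_t\rho_*-\rho_*\|_1 .$$
Choose $\varepsilon\le\delta$ so that these bounds sum to at most $\delta$ for $t\in I$. Then the orbit stays in $\mathcal B$ and converges in $C^1$, uniformly on $I$, to a fixed point $\rho_t$. It also satisfies $[\psi_n]_j\le L_j$ for all $j\le r$.

### Step 4. Differentiability

We do not shrink $I$ again, so we may assume that $r$ is finite.

A function is $C^r$ on $I\times\mathbb T$ exactly when it lies in $C^k(I,C^{r-k})$ for all $0\le k\le r$. If $\psi_n$ has this property, then so do $A\psi_n$ and $(A\psi_n)'$, hence $\Phi^{-1}$, and hence $\psi_{n+1}$. So every $\psi_n$ is jointly $C^r$.

By interpolation, $\psi_n$ converges in $C(I,C^{r-1})$. Apply Lemma 2 in $C(I,C^0)$ to
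$$\psi_{n+1}^{(r)}=M^r_{t,\psi_n}\psi_n^{(r)}+R_r(t,\psi_n).$$
Its hypotheses follow from (5) and the continuity statements of Step 1. Hence $\psi_n$ converges in $C(I,C^r)$.

Let $1\le k<r$, and suppose that $\partial_t^i\psi_n$ converges in $C(I,C^{r-i})$ for all $i<k$. With $X=\partial_t-(\partial_tw/\Phi')\partial_x$ we have
$$\partial_t^k(\mathcal L_t\psi_n)=P\big[\big(X^k(\psi_n/\Phi')\big)\circ\Phi^{-1}\big].$$
The function $X^k(\psi_n/\Phi')$ is a polynomial in $1/\Phi'$ and in the partial derivatives of order at most $k$ of $\psi_n$, $w$ and $w'$. The terms involving $u=\partial_t^k\psi_n$ add up to
$$\frac{u-t(\psi_nAu/\Phi')'}{\Phi'} .$$
All other terms converge in $C(I,C^{r-k})$, by the induction hypothesis and because $A$ gains one derivative. Thus
$$\partial_t^k\psi_{n+1}=S_{t,\psi_n}\partial_t^k\psi_n+g_n,$$
where $g_n$ converges in $C(I,C_0^{r-k})$.

The map $(t,\psi,u)\mapsto S_{t,\psi}u$ is continuous from $\mathbb R\times C^r\times C_0^{r-k}$ to $C_0^{r-k}$, so the operators converge strongly. Their products decay on $C_0^{r-k}$ by (7) and Lemma 1. Lemma 2 now shows that $\partial_t^k\psi_n$ converges in $C(I,C^{r-k})$. This proves assertion 2.

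### Step 5. The formula

Invertibility follows from $1-S_{t,\rho_t}=(1+K)(1-D_{t,\rho_t})$. Write $w_t=tA\rho_t$. For smooth $\varphi$,
$$\int\varphi\,\rho_{t+\tau}=\int(\varphi\circ f)\big(\Phi+w_{t+\tau}-w_t\big)\,\rho_{t+\tau}.$$
Expand $\varphi\circ f$ about $\Phi$ and compare coefficients of $\tau^k$, using
$$\int(\varphi\circ f)^{(m)}(\Phi)\,v=(-1)^m\int\varphi\,P\partial_x^mQv.$$
The terms on the right that contain $\rho^{[k]}$ form $D_{t,\rho_t}\rho^{[k]}$. The remaining terms give (1). $\square$

## 5. The corollaries and sharpness

**Proof of Corollary 1.** At $t_*=0$ we have $\kappa_*=1/\omega$ and $D_*=P$, so (F1) gives the hypotheses.

Let $h\in C^{r+1}$ and let $|t|$ be small. Any fixed density $\psi$ is invariant for the $C^{r+1}$ expanding map $F$, so it is positive and $C^r$. By (4),
$$\|\psi'/\psi\|_0\le\|1/F'\|_0\,\|\psi'/\psi\|_0+\|F''/F'^2\|_0 .$$
All these densities therefore lie in one compact subset of $C^0$. Any limit of them as $t\to0$ is fixed by $P$, and so equals $\rho_0$. Local uniqueness in Theorem A finishes the proof. $\square$

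**Proof of Corollary 2.** Let $0\le t<1-1/\omega$ and let $\psi$ be a positive continuous probability density. Put $a=1-t$ and $b=t\psi(\cdot+\frac12)$, so that $\Phi'=a+b$. Then
$$\frac1{|F'|}\Big(1+\frac{tJ\psi}{\Phi'}\Big)\le\frac{a+2b}{\omega(a+b)^2}\le\frac1{\omega a}=:\kappa_t<1 .$$
So every positive smooth fixed density is regular. Moreover, $|v|\le L\psi$ implies $|M^j_{t,\psi}v|\le\kappa_tL\,\mathcal L_t\psi$.

In (6) we have $R_1=-P_F[\psi\cdot(f''/f'^2)\circ\Phi]$. Hence the bound $|\psi'|\le L_1\psi$ is preserved when $L_1=\|f''/f'^2\|_0/(1-\kappa_t)$, and it holds for every positive $C^1$ fixed density. Uniqueness for small $t\ge0$ follows as in Corollary 1.

This bound forces $e^{-L_1}\le\psi\le e^{L_1}$, and likewise for $\mathcal L_t\psi$. By (6) we can then choose $L_2,L_3,\dots$ so that $\mathcal L_t$ preserves the set of positive smooth probability densities with $|\psi^{(j)}|\le L_j\psi$ for all $j\ge1$. This set contains $1$, and is convex and compact in $C^0$. Schauder's theorem gives a fixed point.

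Smoothness near $t=0$ is Corollary 1. Now let $f$ be analytic, and let $\mathcal H_\sigma$ be the space of bounded periodic holomorphic functions on $|\operatorname{Im}z|<\sigma$. The inverse branches of $f$ contract thin strips, so $P:\mathcal H_{\sigma'}\to\mathcal H_\sigma$ is bounded for suitable $0<\sigma'<\sigma$. Thus $P$ is compact on $\mathcal H_\sigma$. By (F1), $1-P$ is invertible on the zero-mean subspace, and $\rho_0=1+(1-P)^{-1}(P1-1)\in\mathcal H_\sigma$.

The convolution $A$ is bounded on $\mathcal H_\sigma$. For complex $(t,\psi)$ near $(0,\rho_0)$, the contraction principle defines $\Phi^{-1}$ on the $\sigma'$-strip, with values in the strip of width $(\sigma+\sigma')/2$. So $(t,\psi)\mapsto\mathcal L_t\psi\in\mathcal H_\sigma$ is holomorphic there. The analytic implicit function theorem gives a branch of fixed points with integral $1$. By uniqueness it is real for real $t$ and equals $\rho_t$. $\square$

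**The hypothesis $f\in C^3$ cannot be weakened to $C^{2,1}$.** Let $G$ be a $C^{2,1}$ circle diffeomorphism, $C^1$-close to the identity and smooth except at one point $x_0$, where $G''$ is not differentiable. Take $f=G^{-1}\circ(2G)$ and $h\equiv1$. Then $\rho_0=G'$ and $\rho_t=P[\rho_t(\cdot-t)]$. If $t\mapsto\rho_t\in C^1$ were differentiable at $0$, then $P\rho_0'=-(1-P)\partial_t\rho_t|_{t=0}$ would be $C^1$. But
$$P\rho_0'(x)=\tfrac12\rho_0(x)\sum_{f(y)=x}\frac{G''(y)}{G'(y)}$$
is not differentiable at $f(x_0)$.

**Jumps along $x=\mathrm{const}$ cannot be allowed.** Take $f(x)=2x$ and $h(x,y)=-x$ for $x\in[0,1)$. For small $t>0$ we have $F(x)=\beta x \bmod 1$ with $\beta=2-2t$. Its invariant density is proportional to $\sum_{n\ge0}\beta^{-n}1_{[0,x_n)}$, where $x_0=1$ and $x_{n+1}=\beta x_n \bmod 1$ [Pa].

The $n$-th term has integral $-\beta^{-n}x_n(1-x_n)/2\le0$ against $x-\frac12$. Also $1-x_n=2t(\beta^n-1)/(\beta-1)$ as long as this quantity is below $1/4$. Hence $\int(x-\frac12)\rho_t\le-ct\log(1/t)$, and the response is not even Lipschitz in $L^1$.

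## 6. A calculus that is uniform in $N$

Consider smooth functions of $(s,x)\in[-1,1]\times\mathbb T^N$, and write $\partial_0=\partial_s$. For a multi-index $\alpha=(\alpha_0,\dots,\alpha_N)$ let $\Sigma(\alpha)=\{i\ge1:\alpha_i>0\}$. For $\Lambda\subset\{1,\dots,N\}$ define
$$|u|_{\Lambda;m}=\max_{|\alpha|\le m}N^{|\Sigma(\alpha)\setminus\Lambda|}\|\partial^\alpha u\|_\infty,$$
$$\langle V\rangle_m=\max_{i\ge1}|\partial_iV|_{\{i\};m-1}=\max_{|\alpha|\le m,\ \Sigma(\alpha)\ne\emptyset}N^{|\Sigma(\alpha)|-1}\|\partial^\alpha V\|_\infty .$$
Thus each new site that is differentiated costs a factor $1/N$. For $m=2$ and without the parameter $s$, bounds on $\langle\log p\rangle_2$ correspond to the quasi-product densities of [ETT].

Constants may depend on $m$ and $|\Lambda|$, but never on $N$. The norm $|u|_{\Lambda;m}$ decreases as $\Lambda$ grows. We use four rules.

* **(R1)** $|uv|_{\Lambda;m}\le2^m|u|_{\Lambda;m}|v|_{\Lambda;m}$. A fixed smooth function of $(x_i)_{i\in\Lambda}$ and of boundedly many functions of bounded norm has bounded norm.
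* **(R2)** For $j\in\Lambda\cup\{0\}$, $|\partial_ju|_{\Lambda;m-1}\le|u|_{\Lambda;m}$. For other $j$, $|\partial_ju|_{\Lambda\cup\{j\};m-1}\le|u|_{\Lambda;m}/N$.
* **(R3)** $|N^{-1}\sum_ju_j|_{\Lambda;m}\le(m+1)\max_j|u_j|_{\Lambda\cup\{j\};m}$. In particular, $\langle\sum_ju_j\rangle_m\le(m+1)\max_j|u_j|_{\{j\};m}$.
* **(R4)** Put $\delta_ju=u-u|_{x_j=0}$. For $j\in\Lambda$, $|\delta_ju|_{\Lambda;m}\le|\partial_ju|_{\Lambda;m}$.

Rule (R1) follows from the Leibniz and chain rules, (R2) from the definition, and (R4) by integration in $x_j$. For (R3), at most $m$ indices $j$ lie in $\Sigma(\alpha)\setminus\Lambda$, and each of those terms loses one factor $N$.

**Lemma 3 (change of variables).** *There are $\eta_m>0$ and $C$ with the following property. Let $\Psi(s,x)=(s,x+w(s,x))$, where $\eta=\max_i|w_i|_{\{i\};m+1}\le\eta_m$. Then $\Psi$ is a diffeomorphism and, for $l\le m$,*
$$\langle\log\det(1+D_xw)\rangle_m\le C\eta,\qquad|u\circ\Psi^{-1}|_{\Lambda;l}\le C|u|_{\Lambda;l},\qquad\langle V\circ\Psi^{-1}\rangle_m\le C\langle V\rangle_m .$$

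*Proof.* The absolute row sums of $D_xw$ are at most $2\eta<1$, so $\Psi$ is a diffeomorphism. For matrix functions put
$$\|M\|_{\rm mat}=\max_i|M_{ii}|_{\{i\};m}+N\max_{i\ne j}|M_{ij}|_{\{i,j\};m}.$$
By (R1) and (R3) this norm is submultiplicative up to a constant, and $\|D_xw\|_{\rm mat}\le2\eta$ by (R2). Power series then give $\|\log(1+D_xw)\|_{\rm mat}\le C\eta$, and $\|H\|_{\rm mat}\le C$ for $H=(1+D_xw)^{-1}$. Taking the trace of the logarithm and using (R3) proves the first bound.

We have $\partial_i(u\circ\Psi^{-1})=(X_iu)\circ\Psi^{-1}$, where
$$X_0=\partial_0-\sum_j(H\partial_0w)_j\partial_j,\qquad X_i=H_{ii}\partial_i+\frac1N\sum_{j\ne i}(NH_{ji})\partial_j\quad(i\ge1).$$
By (R1) and (R3), $|(H\partial_0w)_j|_{\{j\};m}\le C$. If $|c_j|_{\Lambda\cup\{j\};l-1}\le1$ for all $j$, then
$$\Big|\sum_jc_j\partial_ju\Big|_{\Lambda;l-1}\le C|u|_{\Lambda;l};$$
to see this, separate $j\in\Lambda$ from $j\notin\Lambda$ and use (R1)–(R3). Consequently the $X_i$ obey (R2) up to a constant. Applying them successively proves the second bound.

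Finally $|X_iV|_{\{i\};m-1}\le C\langle V\rangle_m$ by (R1) and (R3). So the third bound follows from the second. $\square$

For $u$ on $\mathbb T$ put $\{u\}_l=\max_{1\le a\le l}\|u^{(a)}\|_0$. Let $\mu$ be a positive smooth probability density, and let $T$ be one of the Markov operators
$$Tu=\int u\mu\qquad\text{or}\qquad Tu=P^\ell(\mu u)/P^\ell\mu.$$
Write $T_j$ for $T$ acting in the variable $x_j$.

**Lemma 4 (one site at a time).** *Suppose $\{Tu\}_l\le\theta\{u\}_l$ for $1\le l\le m$. There are $\eta_0>0$ and $C$, depending only on $m$ and $\theta$, with the following property. If $\eta=\langle V\rangle_m\le\eta_0$ and $\Gamma\subset\{1,\dots,N\}$, then $W=\log\big((\prod_{j\in\Gamma}T_j)e^V\big)$ satisfies $\langle W\rangle_m\le C\eta$. If $\theta\le1$ and $\Gamma=\{1,\dots,N\}$, then*
$$\langle W\rangle_m\le\theta\eta+C\eta^2 .$$

*Proof.* For a nonempty set $\Sigma$ of at most $m$ sites, let
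$$a_\Sigma(V)=N^{|\Sigma|-1}\max\{\|\partial^\alpha V\|_\infty:\ |\alpha|\le m,\ \Sigma(\alpha)=\Sigma\}.$$
We claim that $V^+=\log T_je^V$ satisfies
$$a_\Sigma(V^+)\le\begin{cases}a_\Sigma(V)+C\eta^2/N,&j\notin\Sigma,\\ \theta\,a_\Sigma(V)+C\eta^2,&j\in\Sigma.\end{cases}\tag{8}$$

Suppose $j\notin\Sigma$. Then $\partial^\alpha$ commutes with $T_j$. So $\partial^\alpha V^+$ is a sum, over partitions of the $|\alpha|$ differentiations into blocks $\beta_1,\dots,\beta_q$, of the joint cumulants of $\partial^{\beta_1}V,\dots,\partial^{\beta_q}V$. The cumulants are taken in the variable $x_j$, under the probability $u\mapsto T_j(e^Vu)/T_je^V$.

The term with $q=1$ is an average of $\partial^\alpha V$. Cumulants with $q\ge2$ do not change when constants are added to their arguments, so each is bounded by
$$C\prod_{a=1}^q\|\partial_j\partial^{\beta_a}V\|_\infty\le C\eta^qN^{-\sum_a|\Sigma(\beta_a)|}\le C\eta^2N^{-|\Sigma|}.$$
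Here $|\beta_a|\le m-1$, so no derivative is lost. This proves the first case.

Suppose $j\in\Sigma$. The norm $\|v\|_*=|v|_{\{j\};m-1}+|\partial_jv|_{\{j\};m-1}$ is submultiplicative up to a constant, and $T_j$ is bounded for it. By (R4), $v=\delta_jV$ has $\|v\|_*\le2\eta$. The power series of
$$V^+-T_jV=\log T_je^v-T_jv$$
starts at degree two, so $\|V^+-T_jV\|_*\le C\eta^2$. The hypothesis on $T$ gives $a_\Sigma(T_jV)\le\theta a_\Sigma(V)$. This proves (8).

Now apply the $T_j$ one at a time, and let $\Theta=\max(1,\theta)^m$. For a fixed $\Sigma$, at most $m$ steps fall under the second case of (8), and at most $N$ under the first. As long as the preceding functions have $\langle\cdot\rangle_m\le2\Theta\eta$, the next one therefore has $a_\Sigma\le\Theta(\eta+C\eta^2)$. For small $\eta_0$ this closes the induction.

If $\theta\le1$ and all sites are used, at least one step falls under the second case. This gives the last assertion. $\square$

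## 7. Proof of Theorem B

Put $m=k+5$ and $t=\varepsilon s$. In Steps 1–4, constants are independent of $N$, of $n$, and of all small $\varepsilon$. Bounds in $C^l$ are joint in $(s,x)$, and we write $p_n=p_{N,n}$.

### Step 1. An a priori bound

Let $\mu_n=P^n\psi$ and $V_n=\log(p_n/\mu_n^{\otimes N})$. We show that
$$\sup_n\langle V_n\rangle_m\le C\varepsilon.\tag{9}$$

Using lifts to $\mathbb R$, write $(\mathbf F_t^\ell)_i=f^\ell(x_i)+e_{\ell,i}$. Then $e_{0,i}=0$ and
$$e_{\ell+1,i}=f(f^\ell(x_i)+z_i)-f(f^\ell(x_i)),\qquad z_i=e_{\ell,i}+\frac{\varepsilon s}N\sum_jh\big((\mathbf F_t^\ell)_i,(\mathbf F_t^\ell)_j\big).$$
By induction, (R1) and (R3), the $e_{\ell,i}$ are periodic and $|e_{\ell,i}|_{\{i\};m+1}\le C_\ell\varepsilon$. Put $w_i=f^{-\ell}(f^\ell(x_i)+e_{\ell,i})-x_i$. Then $w_i$ is periodic, and
$$(\mathbf F_t^\ell)_i=f^\ell(x_i+w_i),\qquad |w_i|_{\{i\};m+1}\le C_\ell\varepsilon.$$
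With $\Psi$ as in Lemma 3 and $Tu=P^\ell(\mu_nu)/\mu_{n+\ell}$, it follows that $V_{n+\ell}=\log(T_1\cdots T_Ne^{\tilde V})$, where
$$\tilde V=\Big[V_n-\log\det(1+D_xw)+\sum_i\log\frac{\mu_n(x_i)}{\mu_n(x_i+w_i)}\Big]\circ\Psi^{-1}.$$
For small $\varepsilon$, Lemma 3 and (R3) give $\langle\tilde V\rangle_m\le C_*\langle V_n\rangle_m+C_\ell\varepsilon$. The constant $C_*\ge1$ does not depend on $\ell$.

The $\mu_n$ are bounded in $C^m$ by (F1). They are bounded below, because $\psi\ge c\rho_0$ implies $\mu_n\ge c\rho_0$. Subtracting $\int u\mu_n$ from $u$ and using (F1), we get $\{Tu\}_l\le C\vartheta^\ell\{u\}_l$ for $l\le m$, with $\vartheta<1$.

Fix $\ell$ so that $C\vartheta^\ell\le1/(4C_*)$. While $\langle V_n\rangle_m$ and $\varepsilon$ are small, Lemma 4 gives
$$\langle V_{n+\ell}\rangle_m\le\tfrac14\langle V_n\rangle_m+C\varepsilon+C\big(\langle V_n\rangle_m+\varepsilon\big)^2 .$$
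Since $V_0=0$, this proves (9) along multiples of $\ell$. For other times, apply the first assertion of Lemma 4 to a final block of length less than $\ell$.

### Step 2. Conditional densities

Fix $n$. By exchangeability, all one-site marginals of $p_n$ equal the same density $\bar p_n$.

Apply Lemma 4 with $Tu=\int u\mu_n$. It shows that every marginal of $p_n$ has the form $e^W\prod_i\mu_n(x_i)$ with $\langle W\rangle_m\le C\varepsilon$. The conditional density $q$ of $x_j$, given any set of other coordinates, therefore has the form $\mu_n(x_j)e^{\delta_jW}/T_je^{\delta_jW}$. By (R1) and (R4),
$$|q|_{\{j\};m-1}\le C.\tag{10}$$
In particular, $\bar p_n$ is bounded in $C^{m-1}$.

Write $p_n^{(d)}=\hat q_1\cdots\hat q_d$, where $\hat q_j$ is the conditional density of $x_j$ given $x_1,\dots,x_{j-1}$. By (10), $\partial_i\hat q_j=O(1/N)$ in $C^{m-2}$ for $1\le i<j$. Also $\bar p_n(x_j)$ is the average of $\hat q_j$ against $\hat q_1\cdots\hat q_{j-1}$. Hence $\hat q_j-\bar p_n(x_j)=O(1/N)$ in $C^{m-2}$, and
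$$\|p_n^{(d)}-\bar p_n^{\otimes d}\|_{C^{m-2}}\le C_d/N.\tag{11}$$

Next let $q_j$ be the conditional density of $x_j$ given $x_{j+1},\dots,x_N$, and put $E_ju=\int uq_j\,dx_j$. For $l\le m-1$ we claim
$$|E_ju|_{\Lambda;l}\le(1+C/N)|u|_{\Lambda;l}\quad(j\notin\Lambda),\qquad|E_ju|_{\Lambda;l}\le C|u|_{\Lambda;l}\quad(j\in\Lambda).\tag{12}$$

Only derivatives with $\alpha_j=0$ matter. In the Leibniz expansion, $\int\partial^\alpha u\;q_j\,dx_j$ is bounded by $\|\partial^\alpha u\|_\infty$. For $\beta\ne0$ we have $\int\partial^\beta q_j\,dx_j=0$, so
$$\Big|\int\partial^{\alpha-\beta}u\;\partial^\beta q_j\,dx_j\Big|\le\|\partial_j\partial^{\alpha-\beta}u\|_\infty\|\partial^\beta q_j\|_\infty .$$
By (10) this is at most $CN^{-|\Sigma(\alpha)\setminus\Lambda|}|u|_{\Lambda;l}$, with an extra factor $1/N$ if $j\notin\Lambda$. This proves (12). It follows that all products of distinct $E_j$ are bounded uniformly in $N$.

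### Step 3. The one-step error

We show that
$$\|\bar p_{n+1}-\mathcal L_t\bar p_n\|_{C^{m-4}}\le C/N.\tag{13}$$

In this step $Q_w$ acts in the variable $x_1$. Define
$$g_1=q_1,\qquad v_1=\frac tN\sum_jh(x_1,x_j),\qquad g_j=E_jg_{j-1},\quad v_j=E_jv_{j-1}\quad(2\le j\le N),$$
and put $Z_j=Q_{v_j}g_j$. Conditioning on $x_2,\dots,x_N$ gives $\bar p_{n+1}=PE_N\cdots E_2Z_1$. Since $Z_j$ does not depend on $x_2,\dots,x_j$,
$$E_N\cdots E_2Z_1-Z_N=\sum_{j=2}^NE_N\cdots E_j(Z_{j-1}-Z_j).\tag{14}$$

By (10), (R3) and (12), $|g_j|_{\{1\};m-1}\le C$ and $|v_j|_{\{1\};m-1}\le C\varepsilon$. Put $\Delta g=g_{j-1}-g_j=(1-E_j)\delta_jg_{j-1}$, and define $\Delta v$ likewise. Then (R2), (R4) and (12) give
$$|\Delta g|_{\{1,j\};m-2}+|\Delta v|_{\{1,j\};m-2}\le C/N .$$

Let $g^\theta=g_j+\theta\Delta g$ and $v^\theta=v_j+\theta\Delta v$. By (4) and Taylor's formula,
$$\begin{aligned}Z_{j-1}-Z_j={}&Q_{v_j}\Delta g-\partial_1Q_{v_j}(g_j\Delta v)\\&+\int_0^1(1-\theta)\Big[\partial_1^2Q_{v^\theta}\big(g^\theta(\Delta v)^2\big)-2\partial_1Q_{v^\theta}(\Delta g\,\Delta v)\Big]d\theta .\end{aligned}$$
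The operator $E_j$ annihilates the first line. Indeed, $g_j$ and $v_j$ do not depend on $x_j$, the density $q_j$ does not depend on $x_1$, and $E_j\Delta g=E_j\Delta v=0$.

Lemma 3, at order $m-2$ and with displacement $(v^\theta,0,\dots,0)$, shows that $Q_{v^\theta}$ is bounded for $|\cdot|_{\{1,j\};m-2}$. So the second line is $O(N^{-2})$ in $|\cdot|_{\{1,j\};m-4}$. By (12), the sum (14) is $O(1/N)$ in $C^{m-4}$.

Finally,
$$g_N=\bar p_n,\qquad v_N=tA\bar p_n+\frac tN\big(h(x_1,x_1)-A\bar p_n\big).$$
By (4), $Z_N=Q_{tA\bar p_n}\bar p_n+O(1/N)$ in $C^{m-4}$. Applying $P$ proves (13).

### Step 4. Errors do not accumulate

Let $\tilde p_n$ be the one-site marginal for a system of size $N'\ge N$. Put $u_n=\bar p_n-\tilde p_n$ and $P_n=PQ_{tA\bar p_n}$. Then $u_0=0$, and by (4) and (13),
$$u_{n+1}=P_nu_n-tP\partial_x\int_0^1Q_{tA(\tilde p_n+\theta u_n)}(\tilde p_nAu_n)\,d\theta+O(1/N),$$
with the error measured in $C^{k+1}$. Define
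$$Y_n=\max_{0\le a\le k}\ \sup_s\|\partial_s^au_n\|_{k+1-a}.$$

Differentiate the recursion $a\le k$ times in $s$. For $1\le b\le k$, (4) shows that $\partial_s^bP_n:C^{j+b}\to C^j$ has norm $O(\varepsilon)$. The integral term carries the factor $t=\varepsilon s$, and $A$ maps $C^0$ boundedly into every $C^j$. With the bounds (10) on $\bar p_n$ and $\tilde p_n$, this gives
$$\|\partial_s^au_{n+1}-P_n\partial_s^au_n\|_{k+1-a}\le C\varepsilon Y_n+C/N .$$

For small $\varepsilon$, Lemma 1 applies to the $P_n$ with $S_*=P$ and $\rho_*=\rho_0$. Its inequalities follow from (4), since $P_F(\rho_0/|F'|)\le\kappa\rho_0$ for a fixed $\kappa\in(1/\omega,1)$ when $F$ is close to $f$. So products of the $P_n$ decay exponentially on $C_0^j$ for $1\le j\le k+1$.

All $\partial_s^au_n$ have integral zero. Summing the recursion therefore yields
$$\max_{i\le n}Y_i\le C\varepsilon\max_{i\le n}Y_i+C/N .$$
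For small $\varepsilon$ we conclude that $\sup_nY_n\le C/N$.

In particular, for fixed $n$ the marginals form a Cauchy sequence in the system size. By (13) their limits obey the exact recursion, so they equal $\mathcal L_t^n\psi$. Letting $N'\to\infty$ gives $\|\bar p_n-\mathcal L_t^n\psi\|_{C^k}\le C/N$. Together with (11), and after returning from $s$ to $t$, this proves (2).

### Step 5. Equilibrium and optimality

The Jacobian of the coupling is the identity, plus a diagonal matrix with entries $O(t)$, plus a matrix with entries $O(t/N)$. So $\mathbf F_t$ is expanding for small $|t|$, uniformly in $N$.

Take $\psi=\rho_0$ and use (2) with $k+1$ in place of $k$. As $n\to\infty$, $p_{N,n}\to\rho_{N,t}$ by (F2). Also $\mathcal L_t^n\rho_0\to\rho_t$ by Step 3 of Section 4, where now $K=0$. The Arzelà–Ascoli theorem gives (3).

For optimality, let $N\ge2$ and differentiate
$$\int\varphi(x_1)\,\rho_{N,t}=\int\varphi(\mathbf F_t(x)_1)\,\rho_{N,t}$$
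at $t=0$. To first order in $t$ only the one- and two-site marginals occur, and $\rho_{N,0}=\rho_0^{\otimes N}$. Comparing with (1) gives the exact identity
$$\partial_t\big(\rho^{(1)}_{N,t}-\rho_t\big)\Big|_{t=0}=-\frac1N(1-P)^{-1}P\partial_x\Big[\rho_0\,\big(h(x,x)-A\rho_0\big)\Big].$$
For $f(x)=2x$ and $h(x,y)=\sin4\pi y$, the right side equals $-4\pi N^{-1}\cos2\pi x$. So the rate in (3), and hence in (2), is optimal. $\square$
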